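\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\op}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\jet}{\nabla^{\le m}}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Bernstein--von Mises theorems and solution selection\\
for Bayesian solvers of nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic posterior of Gaussian process collocation for
nonlinear elliptic equations on the torus, without assuming uniqueness or global
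stability. The equation may be fully nonlinear, and the data may be noisy or
exact. The posterior is asymptotically a mixture of explicit Gaussians, one for
each solution, and we compute the weights. For $-\Delta u+\tau(u)=f$ all solutions
keep positive weight in dimension one. In dimension two the posterior odds of two
solutions are a power of the number of collocation points, with an explicit
exponent, and in higher dimensions they are stretched exponential. When the
principal part depends on the solution, an explicit phase-space integral selects
a solution in every dimension. The posterior can therefore discard true
solutions, and it can converge to a different solution than its mode. For exact
data, conditioning with respect to Gaussian surface measure removes this defect.
\end{abstract}

\section{Introduction}

A Bayesian solver for $\op[u]=f$ places a prior on $u$ and conditions on the
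equation holding at $N$ collocation points, exactly or up to noise
\cite{Dia,COSG19}. Its output should describe what the computation leaves
undetermined. For a nonlinear equation this includes the discretisation error,
but also the choice among several solutions. Representing that choice by a
multimodal posterior has long been an aim of the approach; see the Painlev\'e
example in \cite{COSG19} and the Allen--Cahn example in \cite{COSG16}.

The asymptotic theory has concentrated on the discretisation error. The Gaussian
process solver of \cite{CHOS21} computes a posterior mode, for which
\cite{BCHOS} gives error bounds under stability hypotheses. The conditioned
measure is studied for fixed $N$ in \cite{CHOS25}, where Laplace and
Gauss--Newton approximations are proposed. Gaudlitz and Wang \cite{GW}, building
on \cite{CN,N23}, proved Bernstein--von Mises (BvM) theorems for noisy collocation
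with truncated Gaussian priors, and showed that the posterior may be centred at
its mode. They assume the global estimate
$\|u-v\|_{H^m}\sim\|\op[u]-\op[v]\|_{L^2}$, which forces uniqueness, and all their
examples are linear in the highest derivatives.

This paper describes the posterior when neither property holds. In a regular
finite-dimensional model whose parameter is identified up to finitely many
values, Laplace's method shows that each value keeps a positive share of the
posterior \cite{Hwang}. For PDE solvers this is usually false.

\subsection{Main contributions}

Let $\op[u]=F(x,u,\dots,\nabla^mu)$ act on functions on $\T^d$, and suppose that
$\op[u]=f$ has nondegenerate solutions $u_1,\dots,u_J$. We use an untruncated
Mat\'ern prior and write $\ell$ for the length scale resolved by the data. Thus
$\ell=N^{-1/d}$ for exact data.

Our first result, Theorem \ref{thm:bvm}, approximates the posterior by a mixture
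$\sum_jw_j\gamma_j$. Here $\gamma_j$ is the Gaussian posterior of the equation
linearised at $u_j$, and $w_j$ is proportional to its marginal likelihood. One
proof covers exact and noisy data, and it allows fully nonlinear operators such
as Monge--Amp\`ere. In the observation model of \cite{GW} the approximation holds
at scale $N^{-1/2}$ in $H^m$, and each component has the efficient Gaussian limit
found there (Proposition \ref{prop:eff}).

The main results identify the weights. For $-\Delta u+\tau(u)=f$ they have positive
limits if $d=1$. If $d=2$, then for exact data on any quasi-uniform design,
\begin{equation}\label{eq:intro}
 \frac{w_i}{w_j}\sim N^{-\frac1{4\pi}\int(\tau'(u_i)-\tau'(u_j))\,dx}
\end{equation}
up to bounded factors. The exponent depends neither on the design nor on the
smoothness of the prior. If $d\ge3$, the log-odds are on the scale $\ell^{2-d}$
(Theorem \ref{thm:semi}). If the principal symbol depends on the solution, they
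are on the scale $\ell^{-d}$ in every dimension, with a constant that we compute
(Theorem \ref{thm:full}).

So the posterior typically collapses onto one solution, although the data cannot
distinguish it from the others. By \eqref{eq:intro} it prefers small values of
$\int\tau'(u)$, which tends to favour unstable solutions. In Section \ref{sec:ac}
we give an Allen--Cahn equation for which the prior mean is a stable solution and
equals the posterior mode for every $N$, while the posterior converges to an
unstable solution. For exact data, any prescribed solution can be made to win by
rewriting the equation (Remark \ref{rem:rewrite}).

Finally, Theorem \ref{thm:surface} gives a remedy for exact data. If the prior is
conditioned with respect to surface measure, every solution keeps a positive
weight, determined by the prior alone.

The proofs transport the posterior near $u_j$ to $\gamma_j$ by a finite-rank
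perturbation of the identity. Such changes of variables go back to Ramer
\cite{Ramer}, and essentially the same map underlies the randomize-then-optimize
sampler \cite{RTO}. We control it uniformly in $N$ by sampling inequalities of the
kind used in scattered data approximation \cite{NWW}. The logarithmic divergence
behind \eqref{eq:intro} also appears in the two-dimensional stochastic Allen--Cahn
equation \cite{BDW,GST}. There it is cancelled by renormalisation; a Bayesian
solver contains no such counterterm. In finite dimensions, the determinant that
separates disintegration from surface measure is classical. It was recently
discussed for PDE constraints in \cite{CO,Xu}, and \cite{CO} also considers
finitely many solutions of a fixed discretisation. We are not aware of earlier
results on the weights as $N\to\infty$.

We work without boundary, with fixed hyperparameters and with nondegenerate
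solutions. We do not claim that the smoothness condition $r>2d$ below is sharp.

\subsection{Outline}
Section \ref{sec:model} defines the model. Section \ref{sec:main} states the
mixture theorem, the selection theorems and the remedy. Section \ref{sec:ex}
contains examples. All proofs are in the appendices.

\section{Statistical model, prior and posterior}\label{sec:model}

\subsection{Notation}
Let $\T^d=\R^d/\Z^d$, $e_k(x)=e^{2\pi ik\cdot x}$, $B=1-\Delta$ and
$\kk=(1+4\pi^2|k|^2)^{1/2}$. The Sobolev space $H^a$ has norm
$\|g\|_a=\|B^{a/2}g\|_{L^2}$. We write $\phi_\Sigma$ for the $N(0,\Sigma)$ density
and $\Lambda(\varphi)=\int\varphi\,d\Lambda$. The constants in $\lesssim$ and
$\sim$ do not depend on $N$. Inequalities between self-adjoint operators are
inequalities of quadratic forms.

\subsection{Statistical setting}
Fix an integer $m\ge1$ and a real number $r>2d$. Put $s=m+r$ and $\V=H^{m+d}$,
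which embeds compactly in $C^m$. For a smooth real function $F(x,z)$ let
\[
 \op[u](x)=F(x,\jet u(x)),\qquad \jet u=(\partial^\nu u)_{|\nu|\le m}.
\]
Given $f\in H^r$ and distinct points $X_1,\dots,X_N$, we observe
\[
 Y=Sf+\sigma\epsilon,\qquad Sg=(g(X_i))_{i\le N},\qquad\epsilon\sim N(0,I_N).
\]
The points and the noise level $\sigma\ge0$ may depend on $N$.

\begin{ass}[Design]\label{ass:design}
There are $\ell=\ell_N\to0$ and partitions of $\T^d$ into congruent cubes of side
$\sim\ell$, each containing $\sim N\ell^d$ design points. Moreover, one of the
following holds for all $N$, with a constant $c>0$.
\begin{enumerate}
\item[(N)] Noisy data: $\sigma^2=N\ell^{2r}$.
\item[(E)] Exact data: $\sigma=0$, $\ell=N^{-1/d}$, the points are
$c\ell$-separated, and $|\partial F/\partial z_\nu|\ge c$ everywhere for some $\nu$
with $|\nu|=m$.
\end{enumerate}
\end{ass}

In the \emph{random design model}, which is the observation scheme of \cite{GW},
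$\sigma>0$ is fixed and the $X_i$ are i.i.d.\ and independent of $\epsilon$. We take
their density $p$ to be smooth and positive. Then (N) holds with
$\ell=(\sigma^2/N)^{1/(2r)}$, almost surely for large $N$ (Lemma
\ref{lem:sampling}), and we argue conditionally on the design. Case (E) covers
uniformly elliptic equations on quasi-uniform designs, such as the \emph{regular
grid} $(n^{-1}\Z/\Z)^d$ with $N=n^d$.

\subsection{A Mat\'ern prior and the posterior distribution}
Let $\mu=N(0,B^{-s})$. This Gaussian measure lives on $\V$ and has Cameron--Martin
space $H^s$. The prior is proportional to $\chi\mu$ for a continuous function
$\chi\colon\V\to[0,1]$; the choice $\chi=1$ gives the Gaussian prior itself. For
$\sigma>0$ the posterior is
\begin{equation}\label{eq:post}
 \Pi_N=\frac{\chi\Lambda}{\Lambda(\chi)},\qquad
 \Lambda(du)=\phi_{\sigma^2I}(Y-S\op[u])\,\mu(du).
\end{equation}
In case (E) we define $\Lambda$ as the weak limit of
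$\phi_{\varsigma^2I}(Sf-S\op[u])\mu(du)$ as $\varsigma\downarrow0$. The limit exists
and is carried by $\{S\op[u]=Sf\}$ (Lemma \ref{lem:exact}). It is the continuous
version of the disintegration used in \cite{COSG19,CHOS25}.

\section{Main results}\label{sec:main}

\subsection{A BvM theorem with Gaussian mixture limit}\label{sec:bvm}

Call a solution of $\op[u]=f$ \emph{nondegenerate} if it lies in $H^s$ and the
derivative of $\op$ at that solution is an isomorphism $H^m\to L^2$ and
$H^s\to H^r$. For a smooth solution this means that the linearised operator is
elliptic and invertible.

\begin{ass}[Solutions]\label{ass:sol}
The function $\chi$ vanishes outside a weakly closed set $\mathcal U\subset\V$. The
solutions in $\mathcal U$ are $u_1,\dots,u_J$, where $1\le J<\infty$. They are
nondegenerate and $\chi(u_j)>0$. Moreover, either
\begin{enumerate}[(a)]
\item $\mathcal U$ is bounded; or
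\item $F$ is a polynomial in $z$ of degree $q\ge1$, $r>(1+q/2)d$, and
$\{u\in\mathcal U:\|\op[u]-f\|_d\le1\}$ is bounded in $\V$.
\end{enumerate}
\end{ass}

Alternative (a) imposes no global condition on the equation. Alternative (b) uses
an a priori estimate to allow $\chi=1$. Let $A_j$ be the derivative of $\op$ at
$u_j$. Define $M_j=SA_jB^{-s/2}\colon L^2\to\R^N$ and
\begin{equation}\label{eq:lin}
 \Sigma_j=M_jM_j^*+\sigma^2I,\qquad K_j=B^{-s/2}M_j^*\Sigma_j^{-1},\qquad
 Q_j=M_j^*\Sigma_j^{-1}M_j .
\end{equation}
With $b_j=Y-Sf+SA_ju_j$ and $\bar u_j=K_jb_j$, the equation linearised at $u_j$
has posterior and marginal likelihood
\[
 \gamma_j=N\big(\bar u_j,\,B^{-s/2}(I-Q_j)B^{-s/2}\big),\qquad
 Z_j=\phi_{\Sigma_j}(b_j).
\]
Put $w_j=\chi(u_j)Z_j/\sum_i\chi(u_i)Z_i$. Let $\mathsf d_N$ be the Prokhorov
distance associated with the metric $\ell^{-r}\|u-v\|_m$. Fix disjoint balls
$\mathcal B_j\subset\V$ centred at the $u_j$.

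\begin{thm}[Mixture BvM theorem]\label{thm:bvm}
Under Assumptions \ref{ass:design} and \ref{ass:sol}, for every $j$,
\[
 \Pi_N(\mathcal B_j)=w_j(1+o_P(1)),\qquad
 \mathsf d_N\big(\Pi_N(\cdot\mid\mathcal B_j),\gamma_j\big)=o_P(1),\qquad
 \mathsf d_N\Big(\Pi_N,\sum_iw_i\gamma_i\Big)=o_P(1).
\]
\end{thm}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

The first assertion has a relative error, so it remains informative when
$w_j\to0$. By \eqref{eq:moment} below, the posterior contracts to the solution set
in $H^m$ at rate $\ell^{r-d/2}$. For exact data all statements are deterministic.

\begin{rem}\label{rem:local}
Statements about odds need no global hypothesis. Nondegenerate solutions are
isolated, by \eqref{eq:stab}. Given finitely many of them, apply the theorem with
$\mathcal U$ a union of small closed balls and $\chi=1$ on smaller balls
$\mathcal B_j$. This shows that the posterior of the unrestricted Gaussian prior
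satisfies $\Pi_N(\mathcal B_i)/\Pi_N(\mathcal B_j)=(1+o_P(1))Z_i/Z_j$, whatever
other solutions exist.
\end{rem}

In the random design model $\ell^{-r}=\sqrt N/\sigma$, and each component is
calibrated for its own solution.

\begin{prop}[Efficiency of the components]\label{prop:eff}
In the random design model let $0\le\alpha<m-d/2$. Let $\mathcal N_j$ be the centred
Gaussian measure on $H^\alpha$ with squared Cameron--Martin norm
$\sigma^{-2}\int(A_jv)^2p$. For almost every design sequence, both the law of
$\sqrt N(u-\bar u_j)$ under $\gamma_j$ and the sampling law of
$\sqrt N(\bar u_j-u_j)$ converge weakly to $\mathcal N_j$.
\end{prop}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

For $J=1$ this gives the limit law of \cite{GW}, now for fully nonlinear equations
and untruncated priors, and with no bias condition. The convergence here is weak,
whereas \cite{GW} obtains Wasserstein convergence.

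\subsection{Which solution is selected}\label{sec:select}

We begin with semilinear equations, where the answer depends on the dimension.

\begin{thm}[Semilinear equations]\label{thm:semi}
Suppose Assumptions \ref{ass:design} and \ref{ass:sol} hold for
$\op[u]=-\Delta u+\tau(x,u)$ and smooth $f$. Put
$V_j(x)=\partial_z\tau(x,u_j(x))$.
\begin{enumerate}[(i)]
\item If $d=1$, then $(w_j)$ converges in probability to the probability vector
proportional to
\[
 \chi(u_j)\,e^{-\|u_j\|_s^2/2}\,\big|\det\big(I+(V_j-1)B^{-1}\big)\big|^{-1}>0,
\]
where $\det$ is the Fredholm determinant on $L^2$.
\item If $d=2$, then
\[
 \log\frac{w_i}{w_j}=-\frac{\log(1/\ell)}{2\pi}\int(V_i-V_j)\,dx+O_P(1).
\]
\item If $d\ge3$, there are functions $G_N$, depending only on the design,
$\sigma$ and $r$, such that $G_N(x)\sim\ell^{2-d}$ uniformly in $x$ and
\[
 \log\frac{w_i}{w_j}=-\int(V_i-V_j)\,G_N\,dx+o_P(\ell^{2-d}).
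\]
On the regular grid, $G_N$ can be taken constant in $x$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

For general equations the leading term involves only the principal symbols
\[
 a_j(x,\xi)=\sum_{|\nu|=m}\frac{\partial F}{\partial z_\nu}(x,\jet u_j(x))\,\xi^\nu .
\]

\begin{thm}[Quasilinear and fully nonlinear equations]\label{thm:full}
Suppose Assumptions \ref{ass:design} and \ref{ass:sol} hold and the $u_j$ are
smooth. In each of the following two cases,
\[
 \ell^d\log(w_i/w_j)=-(\mathcal E_i-\mathcal E_j)+o_P(1).
\]
\begin{enumerate}[(i)]
\item In the random design model, with $\vartheta=d/(2r)$,
\[
 \mathcal E_j=\frac{\pi(1-\vartheta)}{2d\,(2\pi)^d\sin(\pi\vartheta)}
 \int_{\T^d}\int_{\mathbb S^{d-1}}\big(p(x)\,a_j(x,\xi)^2\big)^\vartheta\,d\xi\,dx .
\]
\item For exact data on the regular grid,
\[
 \mathcal E_j=\frac12\int_{\T^d}\int_{[0,1]^d}
 \log\frac{\sum_{k\in\Z^d}a_j(x,\xi+k)^2\,|\xi+k|^{-2s}}
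          {\sum_{k\in\Z^d}|\xi+k|^{-2r}}\,d\xi\,dx .
\]
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

Suppose the relevant functional has a unique minimiser $u_j$. Then $w_j\to1$,
whatever the fixed values $\chi(u_i)>0$, and the smallest $H^m$-ball of any given
credibility in $(0,1)$ shrinks to $u_j$. The data have the same law under all
solutions, so the coverage of this ball tends to zero at every other solution.

\begin{rem}\label{rem:rewrite}
Consider exact data, smooth $f$ and $u_j$, and Assumption \ref{ass:sol}(a). For
smooth $\psi\ge1$, the equation $\psi(x,u)(\op[u]-f)=0$ has the same solutions and
the same collocation constraints. But $Z_j$ is divided by
$\prod_l\psi(X_l,u_j(X_l))$. Before rewriting, $\log(Z_i/Z_j)=O(N)$ by
\eqref{eq:Z} and \eqref{eq:W}. Hence $\psi(x,z)=1+\kappa(z-u_i(x))^2$ with large
$\kappa$ makes the posterior select any prescribed solution $u_i$, at an
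exponential rate.
\end{rem}

\subsection{Conditioning with respect to surface measure}\label{sec:surface}

For exact data, let $M_u=S\,\mathcal D\op_uB^{-s/2}$, where $\mathcal D\op_u$ is the
derivative of $\op$ at $u$. Define the probability measure
\[
 \Pi_N^\sharp(du)\propto\chi(u)\det(M_uM_u^*)^{1/2}\,\Lambda(du).
\]
The determinant cancels the coarea factor, so $\Pi_N^\sharp$ is the Gaussian
surface measure \cite{AM} on $\{S\op[u]=Sf\}$, weighted by $\chi$. It is defined
without knowledge of the solutions. By \eqref{eq:exact}, it is unchanged by the
rewriting in Remark \ref{rem:rewrite}.

\begin{thm}[Surface measure keeps every solution]\label{thm:surface}
Suppose Assumption \ref{ass:design} holds with (E), together with Assumption
\ref{ass:sol}. Then the conclusions of Theorem \ref{thm:bvm} hold for
$\Pi_N^\sharp$, with $w_j$ replaced by
\[
 w_j^\sharp=\frac{\chi(u_j)e^{-\|u_j\|_s^2/2}}{\sum_i\chi(u_i)e^{-\|u_i\|_s^2/2}}>0 .
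\]
\end{thm}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

We have no analogous correction for noisy data. There, Proposition
\ref{prop:eff} supports reporting the components separately and disregarding
their weights.

\section{Examples}\label{sec:ex}

\subsection{The Allen--Cahn equation}\label{sec:ac}
Let $\op[u]=-\Delta u+\tau(u)$ with $\tau(z)=\lambda z(z-1)(z-2)$ and
$0<\lambda<4\pi^2$. Take $f=0$, $\chi=1$ and $r>5d/2$.

We check Assumption \ref{ass:sol}(b). If $\|\op[u]\|_d\le1$, the maximum principle
bounds $\|u\|_\infty$. Elliptic regularity and Moser's estimate then give
$\|u\|_{d+2}\lesssim1+\|u\|_d$, so $\|u\|_{d+2}$ is bounded by interpolation. Now let
$u$ be a solution with mean $\bar u$. Testing the equation with $u-\bar u$ and using
$\tau'\ge-\lambda$ gives $\|\nabla u\|_0^2\le\lambda\|u-\bar u\|_0^2$, so $u$ is
constant. The solutions are therefore $0,1,2$, with potentials
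$2\lambda,-\lambda,2\lambda$. All three are nondegenerate, and only $u=1$ is unstable
for the flow $\partial_tu=-\op[u]$.

If $d=1$, all three solutions keep positive mass. If $d\ge2$, the posterior
converges to $u=1$ for every admissible design, with noisy or exact data. For
exact data in $d=2$, the mass near the stable solutions is
$\sim N^{-3\lambda/(4\pi)}$.

For exact data, the mode in the sense of \cite{CHOS21,CHOS25} minimises $\|u\|_s$
subject to the constraints. It equals $0$ for every $N$. Thus, when $d\ge2$, the
mode and the posterior converge to different solutions. Under $\Pi_N^\sharp$ the
limiting weights of $0,1,2$ are proportional to $1,e^{-1/2},e^{-2}$ in every
dimension.

\subsection{A quasilinear equation}
Let $\op[u]=-\nabla\cdot(a(u)\nabla u)+\tau(u)$ and $f=0$, with $a,\tau$ smooth and
$\inf a>0$. A zero $z$ of $\tau$ is a nondegenerate constant solution unless
$-\tau'(z)/a(z)$ is an eigenvalue of $-\Delta$. By Theorem \ref{thm:full} and Remark
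\ref{rem:local}, of two such solutions the one with smaller diffusivity wins, even
for $d=1$. With exact data on the grid, the odds of $z_1$ against $z_2$ are
$(a(z_2)/a(z_1))^{N}e^{o(N)}$.

\subsection{A Monge--Amp\`ere equation}
Suppose $\log\det(I+\nabla^2u)-u=f$ has a smooth solution $u_1$ with
$I+\nabla^2u_1>0$. For large $L$, it lies in the interior of the closed convex set
\[
 \mathcal U=\{u:\|u\|_{d+2}\le L,\ L^{-1}I\le I+\nabla^2u\le LI\}.
\]
On $\mathcal U$ the operator equals $\tr\psi(I+\nabla^2u)-u$, where $\psi$ is a smooth
function with $\inf\psi'>0$ that agrees with $\log$ on $[L^{-1},L]$. This extension
satisfies the condition on $F$ in (E). The maximum principle gives uniqueness and
nondegeneracy. So Theorem \ref{thm:bvm} applies with $J=1$, in every dimension, to
any $\chi$ vanishing off $\mathcal U$ with $\chi(u_1)>0$.

\begin{thebibliography}{99}\small
\bibitem{AM} H. Airault and P. Malliavin. Int\'egration g\'eom\'etrique sur l'espace
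de Wiener. \emph{Bull. Sci. Math.} 112 (1988).
\bibitem{RTO} J. M. Bardsley, A. Solonen, H. Haario and M. Laine.
Randomize-then-optimize: a method for sampling from posterior distributions in
nonlinear inverse problems. \emph{SIAM J. Sci. Comput.} 36 (2014).
\bibitem{BCHOS} P. Batlle, Y. Chen, B. Hosseini, H. Owhadi and A. M. Stuart. Error
analysis of kernel/GP methods for nonlinear and parametric PDEs.
\emph{J. Comput. Phys.} 520 (2025).
\bibitem{BDW} N. Berglund, G. Di Ges\`u and H. Weber. An Eyring--Kramers law for the
stochastic Allen--Cahn equation in dimension two. \emph{Electron. J. Probab.} 22
(2017).
\bibitem{CN} I. Castillo and R. Nickl. Nonparametric Bernstein--von Mises theorems
in Gaussian white noise. \emph{Ann. Statist.} 41 (2013).
\bibitem{CHOS21} Y. Chen, B. Hosseini, H. Owhadi and A. M. Stuart. Solving and
learning nonlinear PDEs with Gaussian processes. \emph{J. Comput. Phys.} 447 (2021).
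\bibitem{CHOS25} Y. Chen, B. Hosseini, H. Owhadi and A. M. Stuart. Gaussian measures
conditioned on nonlinear observations: consistency, MAP estimators, and simulation.
arXiv:2405.13149.
\bibitem{COSG16} J. Cockayne, C. J. Oates, T. J. Sullivan and M. Girolami.
Probabilistic numerical methods for partial differential equations and Bayesian
inverse problems. arXiv:1605.07811.
\bibitem{COSG19} J. Cockayne, C. J. Oates, T. J. Sullivan and M. Girolami. Bayesian
probabilistic numerical methods. \emph{SIAM Rev.} 61 (2019).
\bibitem{CO} J. Cottom and E. Olsson. Constraint residuals, graph posteriors, and
determinant-corrected full-space targets in Bayesian inverse problems.
arXiv:2606.09594.
\bibitem{Dia} P. Diaconis. Bayesian numerical analysis. In \emph{Statistical
Decision Theory and Related Topics IV}. Springer, 1988.
\bibitem{GW} S. Gaudlitz and S. Wang. Bernstein--von Mises theorems for Bayesian
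probabilistic numerics. arXiv:2609.04124.
\bibitem{GST} B. Gess, K. Seong and P. Tsatsoulis. Low temperature expansion for
the Euclidean $\Phi^4_2$-measure. arXiv:2404.14539.
\bibitem{Hor} L. H\"ormander. The spectral function of an elliptic operator.
\emph{Acta Math.} 121 (1968).
\bibitem{Hwang} C.-R. Hwang. Laplace's method revisited: weak convergence of
probability measures. \emph{Ann. Probab.} 8 (1980).
\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}. On the eigen-values of certain
Hermitian forms. \emph{J. Rational Mech. Anal.} 2 (1953).
\bibitem{NWW} F. J. Narcowich, J. D. Ward and H. Wendland. Sobolev error estimates
and a Bernstein inequality for scattered data interpolation via radial basis
functions. \emph{Constr. Approx.} 24 (2006).
\bibitem{N23} R. Nickl. \emph{Bayesian Non-linear Statistical Inverse Problems}.
EMS Press, 2023.
\bibitem{Ramer} R. Ramer. On nonlinear transformations of Gaussian measures.
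\emph{J. Funct. Anal.} 15 (1974).
\bibitem{Tay} M. E. Taylor. \emph{Partial Differential Equations III}, 2nd ed.
Springer, 2011.
\bibitem{Xu} J. Xu, Y. Wu, D. Zeng, J. Paisley and Q. Zhao. The right measure for
physics-constrained generation: a co-area correction for posterior-consistent PDE
inverse problems. arXiv:2606.04804.
\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:bvm}}\label{app:A}

Throughout, $N$ is large, $D=\ell^{-d}$ and $\bar\sigma=N^{1/2}\ell^r$. Thus
$\sigma=\bar\sigma$ in case (N), and $D=N$ in case (E). Let $\Theta$ be the Fourier
multiplier with symbol $\theta_k=\min\{1,(\ell\kk)^{2d-2r}\}$. Since $r>2d$,
\[
 \sum_k\theta_k\le\sum_k\theta_k^{1/2}\lesssim D .
\]
We use two Hilbert norms on $H^d$, and their counterparts on $\V$:
\[
 \|g\|_+^2=\ell^{-2r}\big(\|g\|_0^2+\ell^{2d}\|g\|_d^2\big),\qquad
 \|g\|_-=\|\Theta^{1/2}g\|_r,\qquad \|u\|_{\pm,m}=\|B^{m/2}u\|_\pm .
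\]
Split $g=g^{\rm lo}+g^{\rm hi}$ into the frequencies with $\ell\kk\le1$ and the rest.
Then $\|g\|_-^2=\|g^{\rm lo}\|_r^2+\ell^{2d-2r}\|g^{\rm hi}\|_d^2$. Also
$\|g\|_-\le\|g\|_r$, and
\begin{equation}\label{eq:norms}
 \|g\|_d\le\|g\|_-\le\ell^{d-r}\|g\|_d\le\|g\|_+\lesssim\|g\|_-+\ell^{-r}\|g\|_0 .
\end{equation}
Lemma \ref{lem:sampling} gives the sampling inequalities
\begin{equation}\label{eq:samp}
 |Sg|/\bar\sigma\lesssim\|g\|_+\lesssim\|g\|_-+|Sg|/\bar\sigma .
\end{equation}

We use the following standard Moser estimates; see \cite[Chapter 13]{Tay}. For
$a>d/2$, the space $H^a$ is an algebra. For smooth $F$, the map
$g\mapsto F(\cdot,g)$ is smooth on $H^a$ and Lipschitz on bounded sets, and
$\|F(\cdot,g)\|_a\le C(\|g\|_\infty)(1+\|g\|_a)$.

\subsection{The linearised model}

\begin{lem}\label{lem:lin}
Let $A$ be an isomorphism $H^m\to L^2$ and $H^s\to H^r$. Put $M=SAB^{-s/2}$, define
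$\Sigma,K,Q$ as in \eqref{eq:lin}, and write $|y|_\Sigma=|\Sigma^{-1/2}y|$. Then:
\begin{enumerate}[(a)]
\item $|Sg|_\Sigma\lesssim\|g\|_-$.
\item $0\le Q\le I$, $Q\lesssim\Theta$ and
$I-Q\lesssim(I+\ell^{-2r}B^{-r})^{-1}$. In particular, $Q\to I$ strongly.
\item $KS\colon(H^d,\|\cdot\|_+)\to(\V,\|\cdot\|_{+,m})$ has operator norm $O(1)$ and
nuclear norm $O(D)$.
\item $B^{-s/2}(I-Q)^{1/2}\colon L^2\to(\V,\|\cdot\|_{+,m})$ has Hilbert--Schmidt norm
$O(\sqrt D)$.
\end{enumerate}
\end{lem}
\begin{proof}
By interpolation, $A$ is an isomorphism $\V\to H^d$, so
$\|Av\|_+\sim\|v\|_{+,m}$. Splitting $v$ into low and high frequencies gives
$\|Av\|_-\lesssim\|v\|_{-,m}$. The points are distinct, so $M$ is onto and $\Sigma$ is
invertible. We have
\begin{equation}\label{eq:var}
 |y|_\Sigma^2=\min\{\|v\|_s^2+|e|^2: SAv+\sigma e=y\},
\end{equation}
with the minimum attained at $v=Ky$, $e=\sigma\Sigma^{-1}y$.

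(a) Taking $v=A^{-1}g^{\rm lo}$ gives $|Sg^{\rm lo}|_\Sigma\lesssim\|g^{\rm lo}\|_r$. By
\eqref{eq:samp}, $|Sg^{\rm hi}|/\bar\sigma\lesssim\|g^{\rm hi}\|_+\lesssim\|g\|_-$. It
remains to show $|y|_\Sigma\lesssim|y|/\bar\sigma$. In case (N), take $e=y/\sigma$. In
case (E), take $Av=\sum_iy_i\beta((\cdot-X_i)/\ell)$, where $\beta$ is a smooth bump
with $\beta(0)=1$ and so small a support that the summands are disjointly
supported. Then $\|Av\|_a^2\lesssim\ell^{d-2a}|y|^2$ for integers $a\ge0$, and hence
for $a=r$ by interpolation. Finally, $\ell^{d-2r}=\bar\sigma^{-2}$.

(b) The bounds $0\le Q\le I$ follow from $MM^*\le\Sigma$. By (a),
$\langle Qh,h\rangle=|SAB^{-s/2}h|_\Sigma^2\lesssim\langle\Theta h,h\rangle$. Applying
\eqref{eq:samp} to $AB^{-s/2}h$ gives
\[
 \|h\|_0^2+\ell^{-2r}\|B^{-r/2}h\|_0^2\lesssim\|h\|_0^2+|Mh|^2/\bar\sigma^2 .
\]
In case (N) we have $I-Q=(I+\sigma^{-2}M^*M)^{-1}$, and we invert this inequality.
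In case (E), $I-Q$ is the orthogonal projection onto $\ker M$. The inequality then
says that $(I+\ell^{-2r}B^{-r})^{1/2}(I-Q)$ is uniformly bounded, which is the claim.

(c) Let $v=KSg$. By \eqref{eq:var} and (a), $\|v\|_s\lesssim\|g\|_-$ and
$S(g-Av)=\sigma e$ with $|e|\lesssim\|g\|_-$. So \eqref{eq:samp} gives
$\|g-Av\|_+\lesssim\|g\|_-$, and therefore
\[
 \big(\ell^{-2r}\|v\|_m^2+\|v\|_s^2\big)^{1/2}\lesssim\|g\|_+ .
\]
The embedding of the Hilbert norm on the left into $\|\cdot\|_{+,m}$ is diagonal in
the Fourier basis. Its singular values are
\[
 \Big(\frac{1+(\ell\kk)^{2d}}{1+(\ell\kk)^{2r}}\Big)^{1/2}\lesssim\theta_k^{1/2}.
\]
They are bounded, and their sum is $O(D)$.

(d) By (b), the squared norm is at most a constant times the sum of the squares of
the same singular values.
\end{proof}

We record some consequences, dropping the index $j$ on operators. Let
$h_j=B^{s/2}u_j$, so that $b_j=Mh_j+\sigma\epsilon$. We have
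$Q-Q^2=\sigma^2M^*\Sigma^{-2}M$, and
\begin{equation}\label{eq:bias}
 \bar u_j-u_j=-B^{-s/2}(I-Q)h_j+\sigma K\epsilon,\qquad
 \operatorname{Cov}(\sigma K\epsilon)=B^{-s/2}(Q-Q^2)B^{-s/2}.
\end{equation}
Since $Q-Q^2\le I-Q$, part (d) gives
\begin{equation}\label{eq:moment}
 \E\int\|u-u_j\|_{+,m}^2\,\gamma_j(du)\lesssim D .
\end{equation}
Next, $|Mh_j|_\Sigma^2=\langle Qh_j,h_j\rangle\to\|u_j\|_s^2$. The cross term
$\sigma\epsilon^\top\Sigma^{-1}Mh_j$ has variance $\langle(Q-Q^2)h_j,h_j\rangle\to0$.
Hence
\begin{equation}\label{eq:Z}
 Z_j=\phi_{\Sigma_j}(\sigma\epsilon)\exp\big(-\tfrac12\|u_j\|_s^2+o_P(1)\big).
\end{equation}

In case (N), let $n(x)$ be the number of eigenvalues of $\sigma^{-2}M^*M$ above $x$.
By \eqref{eq:samp}, this operator is dominated by a constant times the multiplier
$(\ell\kk)^{-2r}+(\ell\kk)^{2d-2r}$. Thus
\begin{equation}\label{eq:count}
 n(x)\lesssim D\big(x^{-d/(2r)}+x^{-d/(2r-2d)}\big),\qquad x>0 .
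\end{equation}
Both exponents lie in $(0,1)$, so
$\log\det(\Sigma/\sigma^2)=\int_0^\infty n(x)(1+x)^{-1}dx\lesssim D$. In case (E), the
diagonal of $\Sigma$ is bounded, so $\det\Sigma\le C^N$ by Hadamard's inequality. Put
$Z_0=\phi_{\sigma^2I}(\sigma\epsilon)$ in case (N) and $Z_0=1$ in case (E). In both
cases \eqref{eq:Z} yields
\begin{equation}\label{eq:lower}
 Z_j\ge Z_0\,e^{-CD+o_P(1)}.
\end{equation}

Finally, in case (N), every deterministic matrix $\mathsf P$ with
$\|\mathsf P\|\le1$ satisfies
\begin{equation}\label{eq:noise}
 \sup_{\|g\|_+\le1}|\epsilon^\top\mathsf PSg|/\sigma=O_P(\sqrt D).
\end{equation}
Indeed, the expected square of this dual norm is at most
$\sum_kN\sigma^{-2}\|e_k\|_+^{-2}=\sum_k(1+(\ell\kk)^{2d})^{-1}\lesssim D$.

\subsection{Transport near a solution}

Fix $\eta>0$ with $3\eta<r-2d$. Under Assumption \ref{ass:sol}(b) we also require
$q(d+\eta)/2<r-d$. Put
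\[
 \rho=\ell^{-d/2-\eta},\qquad\delta=\ell^{r-d/2}\rho,\qquad
 \mathcal A_j=\{u:\|u-u_j\|_{+,m}\le\rho\}.
\]
Then $D=o(\rho^2)$ and $\delta\rho^2=\ell^{r-2d-3\eta}\to0$. Define
\[
 R(v)=\op[u_j+v]-f-A_jv,\qquad T_j(u)=u+K_jSR(u-u_j).
\]

\begin{prop}\label{prop:local}
The map $T_j$ is injective on $\mathcal A_j$, and
$\sup_{\mathcal A_j}\|T_j(u)-u\|_{+,m}\to0$. Moreover,
$\gamma_j(T_j\mathcal A_j)=1-o_P(1)$. The image of $\Lambda|_{\mathcal A_j}$ under $T_j$
has density $Z_j(1+o_P(1))$ with respect to $\gamma_j$, uniformly on
$T_j\mathcal A_j$.
\end{prop}
\begin{proof}
\textbf{Step 1: the remainder.} The norm $\ell^{r-d/2}\|g\|_+$ is equivalent to the
$H^d$ norm of $g(\ell\,\cdot)$ on the dilated torus $\ell^{-1}\T^d$. On these tori the
Sobolev, product and Gagliardo--Nirenberg inequalities hold with uniform constants.
The derivative of $R$ is
\[
 R'(v)\tilde v=\sum_{|\nu|\le m}c_\nu\,\partial^\nu\tilde v,\qquad
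 c_\nu=F_{z_\nu}(\cdot,\jet u_j+\jet v)-F_{z_\nu}(\cdot,\jet u_j).
\]
Let $\|v\|_{+,m}\le3\rho$. Then $(\jet v)(\ell\,\cdot)$ has $H^d$ norm $O(\delta)$. We have
$\jet u_j\in H^r\subset C^d$, and $c_\nu$ vanishes identically when $\jet v=0$. So the
chain rule shows that $c_\nu(\ell\,\cdot)$ also has $H^d$ norm $O(\delta)$. Hence
\begin{equation}\label{eq:R}
 \|R'(v)\tilde v\|_+\lesssim\delta\|\tilde v\|_{+,m},\qquad\|R(v)\|_+\lesssim\delta\rho .
\end{equation}

By Lemma \ref{lem:lin}(c), on the ball of radius $3\rho$ about $u_j$ the derivative
$\mathcal DT_j-I=KSR'$ has operator norm $O(\delta)$ and nuclear norm $O(\delta D)$.
Also $T_j$ fixes $u_j$ and moves points by $O(\delta\rho)=o(1)$. So $T_j$ is a
bi-Lipschitz diffeomorphism of the open ball onto its image, and
\begin{equation}\label{eq:jac}
 \det\mathcal DT_j=1+O(\delta D)=1+o(1).
\end{equation}
By the contraction principle, $T_j\mathcal A_j$ contains the ball of radius $\rho/2$.
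Thus $\gamma_j(T_j\mathcal A_j)=1-o_P(1)$, by \eqref{eq:moment} and Markov's
inequality.

\textbf{Step 2: change of variables.} Write $\varrho(u)=SR(u-u_j)$. We claim that
the density in the statement, at the point $T_j(u)$, equals
\begin{equation}\label{eq:dens}
 \phi_\Sigma(b_j-\varrho(u))\,/\det\mathcal DT_j(u).
\end{equation}
Let $\Sigma^0=MM^*$, $K^0=B^{-s/2}M^*(\Sigma^0)^{-1}$ and
$\mathsf H=\Sigma^0\Sigma^{-1}$, so that $K=K^0\mathsf H$. Under $\mu$ we can write
$u=u^\perp+K^0a$, where $a=SA_ju\sim N(0,\Sigma^0)$ is independent of $u^\perp$. In
these coordinates,
\[
 Y-S\op[u]=b_j-\varrho(u)-a,
\]
and $T_j$ fixes $u^\perp$ and sends $a$ to $a'=a+\mathsf H\varrho(u)$. The Jacobian of
$a\mapsto a'$ is $\det\mathcal DT_j$, because $\mathcal DT_j-I$ has range in
$K^0\R^N$.

In case (N), completing the square gives, for all $a,c\in\R^N$,
\[
 \phi_{\Sigma^0}(a)\,\phi_{\sigma^2I}(c-a)
 =\phi_\Sigma(c)\,\phi_{\sigma^2\mathsf H}(a-\mathsf Hc).
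\]
For $c=b_j-\varrho(u)$ the last factor is
$\phi_{\sigma^2\mathsf H}(a'-\mathsf Hb_j)$, the density of $a'$ under $\gamma_j$. The
finite-dimensional change of variables, for fixed $u^\perp$, proves
\eqref{eq:dens}.

In case (E), $\mathsf H=I$. Let $\varphi$ be bounded and continuous, and vanish
outside the ball of radius $2\rho$. The same change of variables turns
$\int\varphi(u)\phi_{\varsigma^2I}(Sf-S\op[u])\,\mu(du)$ into
\[
 \E_{u^\perp}\int\varphi(u)\,
 \frac{\phi_\Sigma(a'-\varrho(u))}{\det\mathcal DT_j(u)}\,
 \phi_{\varsigma^2I}(b_j-a')\,da',\qquad u=T_j^{-1}(u^\perp+K^0a').
\]
The function multiplying $\phi_{\varsigma^2I}$, extended by zero, is bounded and
continuous. Letting $\varsigma\downarrow0$ sets $a'=b_j$, and $u^\perp+K^0b_j$ has law
$\gamma_j$. This proves \eqref{eq:dens} again.

\textbf{Step 3: the density is almost constant.} We have
\[
 \log\frac{\phi_\Sigma(b_j-\varrho)}{Z_j}
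 =(Mh_j)^\top\Sigma^{-1}\varrho+\sigma\epsilon^\top\Sigma^{-1}\varrho
  -\tfrac12|\varrho|_\Sigma^2 .
\]
By Lemma \ref{lem:lin}(a) and \eqref{eq:R}, $|\varrho|_\Sigma\lesssim\delta\rho$ on
$\mathcal A_j$. Also $|Mh_j|_\Sigma\le\|u_j\|_s$. So the first and last terms are
$O(\delta\rho)$. In case (N), the middle term is $O_P(\sqrt D\,\delta\rho)$ uniformly
on $\mathcal A_j$, by \eqref{eq:noise} with $\mathsf P=\sigma^2\Sigma^{-1}$. In case (E)
it vanishes. All three are $o_P(1)$, and \eqref{eq:jac} completes the proof.
\end{proof}

\subsection{Localisation}

\begin{prop}\label{prop:global}
$\Lambda\big(\mathcal U\setminus\bigcup_j\mathcal A_j\big)=o_P(\min_jZ_j)$.
\end{prop}
\begin{proof}
Let $\rho_0=\ell^{-(d+\eta)/2}$, so that $D\log D=o(\rho_0^2)$ and $\rho_0=o(\rho)$. Call
a set \emph{negligible} if, for some $c>0$, its $\Lambda$-measure is at most
$Z_0e^{-c\rho_0^2}$ with probability tending to one. By \eqref{eq:lower}, it suffices
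to show that $\mathcal U\setminus\bigcup_j\mathcal A_j$ is negligible.

\textbf{Step 1: regularity.} Under $\mu$, $\|u\|_{-,m}^2$ has the law of
$\sum_k\theta_k\xi_k^2$ with independent standard normal $\xi_k$. Therefore
\begin{equation}\label{eq:prior}
 \mu\big(e^{\|u\|_{-,m}^2/4}\big)\le e^{CD}.
\end{equation}
In case (N), the likelihood ratio has mean one, so
$\E[\Lambda(\varphi)/Z_0]=\mu(\varphi)$ for $\varphi\ge0$. In case (E) we have
\eqref{eq:exacttail}. In both cases Markov's inequality shows that
$\{\|u\|_{-,m}>\rho_0\}$ is negligible.

\textbf{Step 2: the residual.} Let $g=\op[u]-f$. By \eqref{eq:norms},
\[
 \|g\|_-\le\|f\|_r+\|\op[u^{\rm lo}]\|_r
 +\ell^{d-r}\|\op[u]-\op[u^{\rm lo}]\|_d .
\]
Each of $\|u^{\rm lo}\|_s$, $\ell^{d-r}\|u^{\rm hi}\|_{m+d}$ and $\|u\|_{m+d}$ is at most
$\|u\|_{-,m}$. Hence
\[
 \|g\|_-\lesssim(1+\|u\|_{-,m})^{q'}
\]
holds in two situations. It holds with $q'=1$ on bounded subsets of $\V$, by
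Moser's estimates. It holds with $q'=q$ on all of $\V$ in the polynomial case, by
the algebra property.

In either situation, consider the $u$ with $\|u\|_{-,m}\le\rho_0$. We claim that,
outside a negligible set, they satisfy
\begin{equation}\label{eq:resid}
 \|g\|_+\lesssim\rho_0^{q'} .
\end{equation}
In case (E), $Sg=0$ holds $\Lambda$-a.e., and \eqref{eq:samp} applies directly. In
case (N), put $x=|Sg|/\sigma$. By \eqref{eq:noise} and \eqref{eq:samp}, uniformly over
these $u$,
\[
 \log\Big(\frac1{Z_0}\frac{d\Lambda}{d\mu}(u)\Big)
 =-\frac{x^2}2+\frac{\epsilon^\top Sg}\sigma
 \le-\frac{x^2}2+O_P(\sqrt D)\,(\rho_0^{q'}+x).
\]
Since $\sqrt D=o(\rho_0)$, with probability tending to one this is at most
$-\rho_0^2/4$ whenever $x\ge\rho_0^{q'}$. Those $u$ therefore form a negligible set.
For the others, \eqref{eq:samp} gives \eqref{eq:resid}.

Under Assumption \ref{ass:sol}(b), we first use \eqref{eq:resid} with $q'=q$. It gives
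$\|g\|_d\lesssim\ell^{r-d}\rho_0^q\to0$, so the remaining $u\in\mathcal U$ lie in a fixed
bounded subset of $\V$. Under (a) this is assumed. We may now use \eqref{eq:resid}
with $q'=1$. Thus, outside a negligible set, every $u\in\mathcal U$ satisfies
\begin{equation}\label{eq:good}
 \|u\|_{m+d}\le C,\qquad\|u\|_{-,m}\le\rho_0,\qquad\|\op[u]-f\|_0\le C\ell^r\rho_0 .
\end{equation}

\textbf{Step 3: compactness.} Take any sequence in $\mathcal U$ satisfying
\eqref{eq:good} along $N\to\infty$. A subsequence converges weakly in $\V$ and
strongly in $C^m$. Its limit lies in $\mathcal U$ and solves the equation. So the
functions satisfying \eqref{eq:good} are uniformly $o(1)$-close in $C^m$ to
$\{u_1,\dots,u_J\}$. For $\|v\|_{C^m}\le1$, Taylor's formula gives
$\|R(v)\|_0\lesssim\|v\|_{C^m}\|v\|_m$. Hence, in a $C^m$-neighbourhood of $u_j$,
\begin{equation}\label{eq:stab}
 \|u-u_j\|_m\lesssim\|\op[u]-f\|_0 .
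\end{equation}
Combining \eqref{eq:norms}, \eqref{eq:good} and \eqref{eq:stab} gives
$\|u-u_j\|_{+,m}\lesssim\rho_0$ for some $j$. Since $\rho_0=o(\rho)$, we conclude that
$u\in\mathcal A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
The radius of $\mathcal A_j$ in $\V$ is at most $\ell^{r-d}\rho\to0$. So
$\mathcal A_j\subset\mathcal B_j$, and $\chi=\chi(u_j)+o(1)$ uniformly on $\mathcal A_j$.
By Propositions \ref{prop:local} and \ref{prop:global}, the measure $\chi\Lambda$ gives
mass $\chi(u_j)Z_j(1+o_P(1))$ to both $\mathcal A_j$ and $\mathcal B_j$. It gives mass
$o_P(\min_jZ_j)$ to the complement of $\bigcup_j\mathcal A_j$. This proves the first
assertion.

It also shows that $\Pi_N(\cdot\mid\mathcal B_j)$ is within $o_P(1)$ of
$\Pi_N(\cdot\mid\mathcal A_j)$ in total variation. By Proposition \ref{prop:local},
the image of the latter under $T_j$ is within $o_P(1)$ of $\gamma_j$ in total
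variation. Since $T_j$ moves points of $\mathcal A_j$ by $o(1)$ in the metric
$\ell^{-r}\|\cdot\|_m$, the second assertion follows. The third follows from the
first two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
Define the quadratic forms
\[
 \mathfrak a(v)=\sigma^{-2}\int(A_jv)^2p,\qquad
 \mathfrak a_N(v)=N^{-1}\big(\|v\|_s^2+\sigma^{-2}|SA_jv|^2\big).
\]
By \eqref{eq:emp},
$\mathfrak a_N(v)=(1+o(1))(\mathfrak a(v)+N^{-1}\|v\|_s^2)$, uniformly in $v\in H^s$.
Fix a smooth $\psi$. The variance of $\sqrt N\langle\psi,u\rangle$ under $\gamma_j$ is
\[
 \mathfrak v_N=\max_{v\in H^s}\{2\langle\psi,v\rangle-\mathfrak a_N(v)\},
\]
attained at $v_N=NB^{-s/2}(I-Q)B^{-s/2}\psi$. The variance under $\mathcal N_j$ is
$\mathfrak v=\max_{v\in H^m}\{2\langle\psi,v\rangle-\mathfrak a(v)\}$. Density of $H^s$
in $H^m$ gives $\liminf\mathfrak v_N\ge\mathfrak v$. On the other hand,
\[
 \mathfrak v_N\le(1+o(1))\mathfrak v-(1-o(1))N^{-1}\|v_N\|_s^2 .
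\]
So $\mathfrak v_N\to\mathfrak v$ and $N^{-1}\|v_N\|_s^2\to0$. By \eqref{eq:bias},
$\sqrt N\langle\psi,\sigma K\epsilon\rangle$ has variance
$\mathfrak v_N-N^{-1}\|v_N\|_s^2\to\mathfrak v$.

By Lemma \ref{lem:lin}(b), both rescaled covariance operators are $\lesssim B^{-m}$.
This gives tightness in $H^\alpha$. The same lemma bounds the $H^m$ norm of the bias
in \eqref{eq:bias} by $C\ell^r\|(I-Q)^{1/2}h_j\|_0=o(N^{-1/2})$.
\end{proof}

\section{Proofs for Sections \ref{sec:select} and \ref{sec:surface}}\label{app:B}

By \eqref{eq:Z}, the weights are governed by $\phi_{\Sigma_j}(\sigma\epsilon)$. We
compare each $A_j$ with the reference operator $B^{m/2}$. Put
\[
 \Phi=SB^{-r/2},\qquad\Sigma_0=\Phi\Phi^*+\sigma^2I,\qquad
 U=\Sigma_0^{-1/2}\Phi,\qquad Q_0=U^*U .
\]
Lemma \ref{lem:lin} applies to $Q_0$. The operator $\tilde A_j=B^{r/2}A_jB^{-s/2}$ is
invertible on $L^2$. With $W_j=\tilde A_j\tilde A_j^*$ we therefore have
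\begin{equation}\label{eq:W}
 \Sigma_j=\Phi W_j\Phi^*+\sigma^2I,\qquad W_j\sim I .
\end{equation}

\subsection{Semilinear equations}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
The $u_j$ are smooth by elliptic regularity. Fix $j$ and write
\[
 \tilde A_j=I+P,\qquad P=B^{r/2}(V_j-1)B^{-r/2-1},\qquad
 E=W_j-I=P+P^*+PP^* .
\]
Let $\Gamma=UEU^*$ and $\zeta=\sigma\Sigma_0^{-1/2}\epsilon\sim N(0,I-UU^*)$. Then
$\Sigma_j=\Sigma_0^{1/2}(I+\Gamma)\Sigma_0^{1/2}$, and $I+\Gamma\sim I$ by \eqref{eq:W}.
Thus
\begin{equation}\label{eq:Lj}
 L_j:=\log\frac{\phi_{\Sigma_j}(\sigma\epsilon)}{\phi_{\Sigma_0}(\sigma\epsilon)}
 =-\tfrac12\log\det(I+\Gamma)+\tfrac12\zeta^\top\Gamma(I+\Gamma)^{-1}\zeta .
\end{equation}

\textbf{Step 1: $d=1$.} Here $P$ and $E$ are trace class. Since $Q_0\to I$ strongly,
$Q_0E\to E$ in trace norm. Hence
\[
 \det(I+\Gamma)=\det(I+Q_0E)\to\det(I+E)=|\det(I+P)|^2 .
\]
The finite Fourier sections of $P$ and of $(V_j-1)B^{-1}$ are similar matrices, so
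these two operators have the same Fredholm determinant. It is nonzero because
$A_j$ is invertible.

Since $\Gamma(I+\Gamma)^{-1}=\Gamma-\Gamma^2(I+\Gamma)^{-1}$, the last term of
\eqref{eq:Lj} is bounded in absolute value by
$C\langle|E|U^*\zeta,U^*\zeta\rangle$. This has mean $C\tr(|E|(Q_0-Q_0^2))\to0$. With
\eqref{eq:Z}, this proves (i).

\textbf{Step 2: a trace formula for $d\ge2$.} As $I+\Gamma\sim I$, we have
$\log\det(I+\Gamma)=\tr\Gamma+O(\|\Gamma\|_{\rm HS}^2)$. The variable
$\zeta^\top\Gamma\zeta$ has mean $\tr(\Gamma(I-UU^*))$ and variance at most
$2\|\Gamma\|_{\rm HS}^2$. The variable $\zeta^\top\Gamma^2(I+\Gamma)^{-1}\zeta$ is
nonnegative with mean $O(\|\Gamma\|_{\rm HS}^2)$. Therefore
\[
 L_j=-\tfrac12\tr(Q_0^2E)+O_P(1+\|\Gamma\|_{\rm HS}^2).
\]
By the pseudodifferential calculus, $E$ has order $-2$, and
\[
 E=2B^{-1/2}(V_j-1)B^{-1/2}+E'
\]
with $E'$ self-adjoint of order $-3$. So $E^2\lesssim B^{-2}$ and
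$\pm E'\lesssim B^{-3/2}$. Using $Q_0^2\le Q_0\lesssim\Theta$ and
$\|\Gamma\|_{\rm HS}^2=\tr(Q_0EQ_0E)\le\tr(Q_0E^2)$, we obtain
\[
 \|\Gamma\|_{\rm HS}^2+|\tr(Q_0^2E')|\lesssim\sum_k\theta_k\kk^{-3}.
\]
This sum is $O(1)$ for $d=2$ and $o(\ell^{2-d})$ for $d\ge3$. Let $G_N(x)$ be the
diagonal of the continuous kernel of the finite-rank operator
$B^{-1/2}Q_0^2B^{-1/2}$. We have shown
\begin{equation}\label{eq:trace}
 L_j=-\int(V_j-1)\,G_N\,dx+
 \begin{cases}O_P(1),&d=2,\\ o_P(\ell^{2-d}),&d\ge3.\end{cases}
\end{equation}

\textbf{Step 3: the size of $G_N$.} Fix $x$. For $n\in\Z$ put
\[
 g_n=\sum_{2^{n-1}<\ell\kk\le2^n}\kk^{-1}\overline{e_k(x)}\,e_k .
\]
These functions are orthogonal, and $G_N(x)=\|\sum_nQ_0g_n\|_0^2$. With $t=(d-2)/2$,
counting frequencies and using Lemma \ref{lem:lin}(b) gives
\begin{equation}\label{eq:dyadic}
 \|g_n\|_0\lesssim(2^n/\ell)^t,\qquad
 \|Q_0g_n\|_0\lesssim2^{-(r-d)n}\|g_n\|_0,\qquad
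 \|(I-Q_0)g_n\|_0\lesssim2^{rn}\|g_n\|_0 .
\end{equation}

Let $d=2$. If $n\le0$, then $\|(I-Q_0^2)g_n\|_0\lesssim2^{-|n|}$. If $n>0$, then
$\|Q_0^2g_n\|_0\lesssim2^{-|n|}$. Applying this to the index of larger modulus gives
\[
 \langle g_i,Q_0^2g_n\rangle
 =\mathbf 1_{\{i=n\le0\}}\|g_n\|_0^2+O(2^{-\max(|i|,|n|)}).
\]
Summing over $i$ and $n$, we find uniformly in $x$ that
\[
 G_N(x)=\sum_{\ell\kk\le1}\kk^{-2}+O(1)=\frac{\log(1/\ell)}{2\pi}+O(1).
\]
With \eqref{eq:trace} and \eqref{eq:Z}, this proves (ii).

Let $d\ge3$. Since $0<t<r-d$, summing \eqref{eq:dyadic} gives
$G_N(x)^{1/2}\lesssim\ell^{-t}$. For the lower bound, fix an integer $i\ge1$. For large
$N$ we have $\|g_{-i}\|_0\ge c(2^{-i}/\ell)^t$, with $c$ independent of $i$. Moreover,
\[
 \Big\langle\sum_nQ_0g_n,g_{-i}\Big\rangle
 =\|g_{-i}\|_0^2-\Big\langle\sum_{n\le i}g_n,(I-Q_0)g_{-i}\Big\rangle
 +\sum_{n>i}\langle Q_0g_n,g_{-i}\rangle .
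\]
Dividing by $\|g_{-i}\|_0$ and using \eqref{eq:dyadic} gives
\[
 G_N(x)^{1/2}\ge\ell^{-t}\big(c\,2^{-it}-C\,2^{-i(r-d-t)}\big).
\]
As $r-d>2t$, the bracket is positive for a large fixed $i$. Hence
$G_N\sim\ell^{2-d}$.

On the regular grid, $Q_0$ commutes with grid translations, so $G_N$ is
$\ell$-periodic. Replacing $G_N$ by its mean then changes $\int V_jG_N$ by
$O(\ell^{3-d})$. This proves (iii).
\end{proof}

\subsection{Equations with nonlinear principal part}

\begin{proof}[Proof of Theorem \ref{thm:full}]
(i) Let $\lambda_l$ be the eigenvalues of $\sigma^{-2}M_jM_j^*$, with counting function
$n(x)$. Let $\tilde\epsilon_l$ be the coordinates of $\epsilon$ in an eigenbasis. Then
\[
 \log\frac{\phi_{\Sigma_j}(\sigma\epsilon)}{Z_0}
 =-\frac12\sum_l\log(1+\lambda_l)
 +\frac12\sum_l\frac{\lambda_l}{1+\lambda_l}\tilde\epsilon_l^2 .
\]
The variance is at most $\tr Q_j\lesssim D$. The derivative of
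$\log(1+x)-x/(1+x)$ is $x/(1+x)^2$. Therefore
\begin{equation}\label{eq:weyl}
 \log\frac{\phi_{\Sigma_j}(\sigma\epsilon)}{Z_0}
 =-\frac12\int_0^\infty\frac{x\,n(x)}{(1+x)^2}\,dx+O_P(\sqrt D).
\end{equation}

The operator $\mathcal P=B^{-s/2}A_j^*pA_jB^{-s/2}$ is positive, injective and elliptic
of order $-2r$. Its principal symbol is $\mathsf p=p(x)a_j(x,\xi)^2|\xi|^{-2s}$. Apply
Weyl's law \cite{Hor} to $\mathcal P^{-1}$. As $y\downarrow0$, the number of
eigenvalues of $\mathcal P$ above $y$ is
\[
 (1+o(1))(2\pi)^{-d}\operatorname{vol}\{\mathsf p>y\}
 =(1+o(1))\,\omega_jy^{-\vartheta},\qquad
 \omega_j=\frac1{d(2\pi)^d}\int_{\T^d}\int_{\mathbb S^{d-1}}(pa_j^2)^\vartheta .
\]
By \eqref{eq:emp},
\[
 \pm(\sigma^{-2}M_j^*M_j-\ell^{-2r}\mathcal P)\le o(1)(I+\ell^{-2r}\mathcal P).
\]
The min--max principle now gives $n(x)/D\to\omega_jx^{-\vartheta}$ for each $x>0$. By
\eqref{eq:count}, we may pass to the limit in \eqref{eq:weyl}. The claim follows from
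\[
 \int_0^\infty\frac{x^{1-\vartheta}}{(1+x)^2}\,dx
 =\frac{\pi(1-\vartheta)}{\sin(\pi\vartheta)} .
\]

(ii) We use the moment method of \cite{KMS}. Here $Q_0$ is an orthogonal projection,
and $\det\Sigma_j/\det\Sigma_0$ is the determinant of $\hat W=Q_0W_jQ_0$ on the range
of $Q_0$. After complexification, this range has the orthonormal basis
\[
 \psi_\kappa=\sum_{k\in\kappa+n\Z^d}\omega_ke_k,\qquad
 \omega_k=\kk^{-r}\Big(\sum_{k'\in k+n\Z^d}\langle k'\rangle^{-2r}\Big)^{-1/2},
\]
indexed by $\kappa\in\Z^d/n\Z^d$. Note that $Q_0e_k=\omega_k\psi_k$. The operator $W_j$
has order zero and principal symbol $\mathsf w=a_j(x,\xi)^2|\xi|^{-2m}$. So
$\|W_je_k-\mathsf w(\cdot,k)e_k\|_0\to0$ as $|k|\to\infty$.

Fix $\xi\in(0,1)^d$ and let $\kappa=\lfloor n\xi\rfloor$. For each fixed $l\in\Z^d$,
\[
 \omega_{\kappa+l+nk}\to\omega(\xi+k):=
 |\xi+k|^{-r}\Big(\sum_{k'}|\xi+k'|^{-2r}\Big)^{-1/2}.
\]
The convergence holds pointwise in $k$, and hence in $\ell^2(\Z^d)$, since both sides
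are unit vectors. Expand $\mathsf w(\cdot,\xi+k)$ in its absolutely convergent Fourier
series and apply $Q_0$. We obtain
\[
 \Big\|\hat W\psi_{\kappa+l}-\sum_{l'\in\Z^d}\hat{\mathsf s}_{l'}\,
 \psi_{\kappa+l+l'}\Big\|_0\to0,\qquad
 \mathsf s(x,\xi)=\sum_k\omega(\xi+k)^2\,\mathsf w(x,\xi+k),
\]
where $\hat{\mathsf s}_{l'}$ are the Fourier coefficients of $\mathsf s(\cdot,\xi)$.

Since $\hat W$ is uniformly bounded and these coefficients are summable, we can
iterate. This gives
$\langle\hat W^i\psi_\kappa,\psi_\kappa\rangle\to\int\mathsf s(x,\xi)^i\,dx$ for every
$i\in\mathbb N$. The spectrum of $\hat W$ on the range of $Q_0$ and the values of
$\mathsf s$ lie in a fixed compact subinterval of $(0,\infty)$. Polynomial
approximation of the logarithm and dominated convergence now yield
\[
 \frac1N\log\frac{\det\Sigma_j}{\det\Sigma_0}
 =\int_{[0,1)^d}\big\langle(\log\hat W)\psi_{\lfloor n\xi\rfloor},
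 \psi_{\lfloor n\xi\rfloor}\big\rangle\,d\xi
 \to\iint\log\mathsf s\,dx\,d\xi=2\mathcal E_j .
\]
We conclude by \eqref{eq:Z}.
\end{proof}

\subsection{Surface measure}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We first show that $\det(M_uM_u^*)=(1+o(1))\det\Sigma_j$, uniformly on $\mathcal A_j$.
Drop the index $j$ on operators and write $R'=R'(u-u_j)$. Then
$M_u=M+SR'B^{-s/2}$. Here $Q$ is the orthogonal projection onto $(\ker M)^\perp$, and
$B^{-s/2}Q=KM$.

By \eqref{eq:R} and Lemma \ref{lem:lin}(c), $R'KS$ has norm $O(\delta)$ on
$(H^d,\|\cdot\|_+)$. We may therefore define
\[
 \mathsf L=I+SR'K,\qquad\mathsf E=S(I+R'KS)^{-1}R'B^{-s/2}(I-Q).
\]
Since $\mathsf LS=S(I+R'KS)$, we have $M_uQ=\mathsf LM$ and
$M_u(I-Q)=\mathsf L\mathsf E$. Consequently,
\[
 M_uM_u^*=\mathsf L\,(\Sigma+\mathsf E\mathsf E^*)\,\mathsf L^\top .
\]
By \eqref{eq:jac}, $\det\mathsf L=\det\mathcal DT_j=1+o(1)$. By \eqref{eq:R} and Lemma
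\ref{lem:lin}(a) and (d),
\[
 0\le\log\frac{\det(\Sigma+\mathsf E\mathsf E^*)}{\det\Sigma}
 \le\|\Sigma^{-1/2}\mathsf E\|_{\rm HS}^2\lesssim\delta^2D\to0 .
\]
This proves the claim.

Proposition \ref{prop:local} thus holds for $\det(M_uM_u^*)^{1/2}\Lambda(du)$, with
$Z_j$ replaced by
\begin{equation}\label{eq:Zsharp}
 Z_j(\det\Sigma_j)^{1/2}=(2\pi)^{-N/2}\exp\big(-\tfrac12\|u_j\|_s^2+o(1)\big).
\end{equation}
In case (E), the proof of Proposition \ref{prop:global} shows that
$\mathcal U\setminus\bigcup_j\mathcal A_j\subset\{\|u\|_{-,m}>\rho_0\}$ up to a
$\Lambda$-null set. On $\mathcal U$, Hadamard's inequality gives
\[
 \det(M_uM_u^*)^{1/2}\le C^N(1+\|u\|_{-,m})^{qN}
 \le e^{C'N\log N+\|u\|_{-,m}^2/16},
\]
where $q=1$ under Assumption \ref{ass:sol}(a). By \eqref{eq:exacttail}, the reweighted
mass of $\mathcal U\setminus\bigcup_j\mathcal A_j$ is at most
$e^{CN\log N-\rho_0^2/16}$. This is of smaller order than \eqref{eq:Zsharp}. The proof
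of Theorem \ref{thm:bvm} now applies unchanged.
\end{proof}

\section{Further technical results}

\begin{lem}[Sampling inequalities]\label{lem:sampling}
Under Assumption \ref{ass:design}, the inequalities \eqref{eq:samp} hold for all
$g\in H^d$. In the random design model, almost surely, Assumption \ref{ass:design}
holds for large $N$ and, uniformly in $g\in H^r$,
\begin{equation}\label{eq:emp}
 \Big|N^{-1}|Sg|^2-\int g^2p\Big|\le o(1)\big(\|g\|_0^2+\ell^{2r}\|g\|_r^2\big).
\end{equation}
\end{lem}
\begin{proof}
Partition $\T^d$ into cubes $\mathsf c$ of side $t$. The Sobolev and Poincar\'e
inequalities on the unit cube give, after scaling,
\[
 \Omega_t(g):=\sum_{\mathsf c}t^d\,(\operatorname{osc}_{\mathsf c}g)^2
 \lesssim\sum_{i=1}^dt^{2i}\|g\|_i^2 .
\]
For the partition in Assumption \ref{ass:design}, comparing values within each cube
gives
\[
 N^{-1}|Sg|^2\lesssim\|g\|_0^2+\Omega_t(g),\qquad
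 \|g\|_0^2\lesssim N^{-1}|Sg|^2+\Omega_t(g).
\]
For every $\kappa>0$ there is $C_\kappa$ such that
$\sum_{i=1}^dy^{2i}\le\kappa+C_\kappa\min(y^{2r},y^{2d})$ for all $y\ge0$. Hence
$\Omega_t(g)\lesssim\kappa\|g\|_0^2+C_\kappa\ell^{2r}\|g\|_-^2$. Choosing $\kappa$ small
and using \eqref{eq:norms} proves \eqref{eq:samp}.

In the random design model take $t\sim\ell$ or $t\sim\ell/\log N$. Then $Nt^d$ grows
polynomially in $N$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely
each cube contains $(1+o(1))N\int_{\mathsf c}p$ points, uniformly over the cubes. The
first choice of $t$ gives Assumption \ref{ass:design}. For the second choice,
\[
 \Omega_t(g)\lesssim(\log N)^{-2}\big(\|g\|_0^2+\ell^{2r}\|g\|_r^2\big).
\]
The left side of \eqref{eq:emp} is
$\lesssim o(1)\|g\|_0^2+\|g\|_0\Omega_t(g)^{1/2}+\Omega_t(g)$, which proves the claim.
\end{proof}

\begin{lem}[Exact conditioning]\label{lem:exact}
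In case (E), the weak limit $\Lambda$ exists, is carried by $\{S\op[u]=Sf\}$, and
satisfies
\begin{equation}\label{eq:exacttail}
 \Lambda\big(e^{\|u\|_{-,m}^2/8}\big)\le e^{CN\log N}.
\end{equation}
\end{lem}
\begin{proof}
Let $\nu$ be the multi-index in (E). Choose a smooth $\beta$, supported in
$\{|x|<c/2\}$ and equal to $x^\nu/\nu!$ near $0$. Put
$\beta_i=\ell^m\beta((\cdot-X_i)/\ell)$, and let $\mathsf G$ be the Gram matrix of the
$\beta_i$ in $H^s$. Under $\mu$ we can write $u=u'+\sum_it_i\beta_i$, where
$t\sim N(0,\mathsf G^{-1})$ is independent of the centred Gaussian $u'$.

For fixed $u'$, the value $\op[u](X_i)$ depends on $t$ only through $t_i$. It is a
diffeomorphism of $\R$ whose derivative $F_{z_\nu}$ has modulus at least $c$. Let
$t^*=t^*(u')$ be the unique solution of $S\op[u]=Sf$, and let
$u^*=u'+\sum_it_i^*\beta_i$. Substitute $y=S\op[u]$ for $t$. Dominated convergence as
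$\varsigma\downarrow0$ gives, for bounded continuous $\varphi$,
\begin{equation}\label{eq:exact}
 \Lambda(\varphi)=\E_{u'}\Big[\varphi(u^*)\,\phi_{\mathsf G^{-1}}(t^*)
 \prod_{i=1}^N|F_{z_\nu}(X_i,\jet u^*(X_i))|^{-1}\Big].
\end{equation}
This proves the first two claims, and \eqref{eq:exact} extends to all Borel
$\varphi\ge0$.

We have $\|u^*\|_{-,m}^2\le2\|u'\|_{-,m}^2+2t^{*\top}\mathsf Gt^*$. Also
$e^{t^\top\mathsf Gt/4}\phi_{\mathsf G^{-1}}(t)\le(\det\mathsf G)^{1/2}$ for all $t$. Hence
the left side of \eqref{eq:exacttail} is at most
\[
 c^{-N}(\det\mathsf G)^{1/2}\,\E\,e^{\|u'\|_{-,m}^2/4}.
\]
The expectation is at most $e^{CN}$, by Jensen's inequality and \eqref{eq:prior}.
Finally, $\det\mathsf G\le\prod_i\|\beta_i\|_s^2\le(C\ell^{d-2r})^N$ by Hadamard's
inequality.
\end{proof}

\end{document}
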